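\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Monotone dynamical systems with dense uniform recurrence\\ are quasi-periodic and algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemmens, van Gaans and van Imhoff proved that a monotone homeomorphism of a domain in $\R^d$ with dense periodic points is periodic. We determine the structure of all monotone self-maps $f$ of a domain for which $f\times f$ has no wandering points. These include all monotone maps with an invariant probability measure of full support. We assume neither continuity, nor invertibility, nor the existence of a periodic point. Such a map is a homeomorphism, and one of its iterates lies in a torus of birational order automorphisms generated by vector fields of degree at most two. All such maps are periodic if and only if the automorphism group of the cone contains no circle. The main tool is a rigidity theorem for arbitrary cones without a one-dimensional summand: every continuous local order embedding is birational and extends to an automorphism of the tube domain over the cone.
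\end{abstract}

\section{Introduction}

Throughout, $V$ is a real vector space of finite dimension $d\ge1$, and $C\subseteq V$ is a closed convex cone with $C\cap-C=\{0\}$ and non-empty interior $C^\circ$. We write $x\le y$ if $y-x\in C$, and $x\ll y$ if $y-x\in C^\circ$. The group $\Aut(C)=\{A\in GL(V):AC=C\}$ is a Lie group, with Lie algebra $\g$. We say that $C$ has a \emph{ray summand} if it is a direct sum $\R_+\oplus C_1$.

A \emph{domain} is a non-empty connected open set. A map $f$ is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$. It is an \emph{order embedding} if the converse implication also holds. An \emph{order automorphism} of a set is an order embedding of the set onto itself. A map is \emph{periodic} if $f^p=\id$ for some $p\geq 1$, and $\Per(f)$ is the set of its periodic points.

\subsection*{Previous results}

Hirsch \cite{H1} conjectured that a monotone homeomorphism of a domain with dense periodic points is periodic, and proved this for polyhedral cones. Lemmens, van Gaans and van Imhoff \cite{LGI} proved it for all cones. Hirsch then deduced the analogue for flows \cite{H2} and local flows \cite{H3}. He also showed that monotone maps have no chaotic attracting sets \cite{H4}. To our knowledge \cite{LGI,H2,H3} are the strongest periodicity theorems of this kind. They all need a dense set of periodic orbits, and they do not describe the maps that occur.

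\subsection*{New results}

Call a map $f\colon\Omega\to\Omega$ \emph{doubly nonwandering} if for any two non-empty open sets $U,W\subseteq\Omega$ there is an $n\ge1$ with
\begin{equation}\label{dnw}
f^n(U)\cap U\neq\emptyset\qquad\text{and}\qquad f^n(W)\cap W\ne\emptyset .
\end{equation}
A point is \emph{uniformly recurrent} if its orbit returns to each of its neighbourhoods infinitely often, with bounded gaps. Periodic points are uniformly recurrent. A rational map is \emph{regular} at $x$ if it can be written as $p/q$ with polynomials $p,q$ and $q(x)\ne0$. It is \emph{birational} if it has a rational inverse.

\begin{mainthm}\label{A}
Let $\Omega\subseteq V$ be a domain and let $f\colon\Omega\to\Omega$ be monotone, but not necessarily continuous, injective or surjective. The following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is doubly nonwandering.
\item The uniformly recurrent points of $f$ are dense in $\Omega$.
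\item $f$ is Borel and preserves a Borel probability measure with support $\Omega$.
\item $f$ is a homeomorphism of $\Omega$, and some iterate $f^N$, $N\ge1$, generates a dense subgroup of a compact torus $T$, possibly trivial, which acts faithfully and real-analytically on $\Omega$ by birational order automorphisms. The infinitesimal generators of this action are polynomial vector fields of degree at most two.
\end{enumerate}
If these conditions hold and $C$ has no ray summand, then $f$ itself is birational.
\end{mainthm}

The first corollary contains the theorem of \cite{LGI}, with weaker hypotheses and a stronger conclusion.

\begin{corollary}\label{c1}
Let $f$ be a monotone, doubly nonwandering self-map of a domain. Then either $f$ is periodic, or $\Per(f)$ is a closed, possibly empty, submanifold whose components have codimension at least two. In particular, every monotone self-map of a domain with dense periodic points is a periodic homeomorphism, and it is birational if $C$ has no ray summand.
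\end{corollary}

The second identifies the cones for which recurrence alone forces periodicity.

\begin{corollary}\label{c2}
All monotone, doubly nonwandering self-maps of domains in $V$ are periodic if and only if $\Aut(C)$ has no circle subgroup. This is the case if $C$ has at most countably many extreme rays, for example if $C=\R^d_+$.
\end{corollary}

The third applies to every continuous monotone map, with no recurrence hypothesis.

\begin{corollary}\label{c3}
Let $Y\subseteq V$ be any set and let $f\colon Y\to Y$ be continuous and monotone. Let $S\subseteq Y$ be the support of an invariant Borel probability measure, or the closure of $\Per(f)$ in $Y$. Then each component $\Omega_0$ of the interior of $S$ in $V$ is mapped onto itself by an iterate of $f$, and this iterate satisfies (d) on $\Omega_0$. If $S$ is the closure of $\Per(f)$, then an iterate of $f$ is the identity on $\Omega_0$.
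\end{corollary}

The fourth extends the theorem of \cite{H2}.

\begin{corollary}\label{c4}
Let $(\phi_t)_{t\ge0}$ be a continuous monotone semiflow on a domain that preserves a Borel probability measure of full support. Then it extends to a one-parameter subgroup of a torus as in (d), so it is generated by a polynomial vector field of degree at most two. If $\Aut(C)$ has no circle subgroup, then every point is stationary. If periodic orbits are dense, then such a measure exists automatically, and $\phi_t=\id$ for some $t>0$.
\end{corollary}

The proofs use neither \cite{LGI} nor Montgomery's theorem on pointwise periodic homeomorphisms, on which the earlier periodicity theorems depend. They rest on the following result. Let $\Pi=V+iC^\circ$ be the tube domain over $C$.

\begin{mainthm}\label{B}
Suppose that $C$ has no ray summand. Let $U\subseteq V$ be a domain, and let $f\colon U\to V$ be a continuous map that is an order embedding on a neighbourhood of each point. Then $f$ is the restriction of a real birational map that is regular on $U$ and defines a biholomorphic automorphism of $\Pi$.
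\end{mainthm}

For such cones, order automorphisms of the whole space are known to be affine, by work that goes back to Alexandrov, Zeeman, and Noll and Sch\"affer; see \cite{Al,NS,LGI2}. This fails on general domains, and the local results known to us concern special cones. For Lorentz cones the local maps are, classically, conformal. Smooth maps in the setting of Jordan algebras are treated in \cite{Be}. Mori and \v Semrl \cite{MS} proved the extension to the tube for Hermitian matrices and operators, and \v Semrl \cite{Se} classified the order embeddings of domains of real symmetric matrices. For matrices, these two papers also obtain continuity automatically. Theorem~\ref{B} needs no symmetry, smoothness or algebraicity of $C$.

The description of extreme rays in terms of the order and the notion of an engaged ray are taken from \cite{NS}; see also \cite{LGI2}. Transporting the Euler vector field is a standard device in the theory of tube domains; see for instance \cite{FK}.

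\section{Preliminaries}

Besides textbook facts, such as invariance of domain and basic Lie theory, we use four results.

\begin{enumerate}[(R1)]
\item A real function on an open cube in $\R^d$ that is non-decreasing in each variable is Fr\'echet differentiable almost everywhere \cite{CC}.
\item The automorphism group of a bounded domain in $\mathbb C^d$ is a Lie group, and it acts smoothly and properly on the domain (H.~Cartan; see \cite{Na}). This applies to $\Pi$, which lies in a product of half-planes and so is biholomorphic to a bounded domain.
\item Every complete holomorphic vector field on $\Pi$ is a polynomial of degree at most two with real coefficients (Kaup, Matsushima and Ochiai \cite{KMO}; see also \cite[Ch.~V]{Sa}).
\item Let $a$ be an element of a locally compact Hausdorff group. If $a^n$ lies in a fixed compact set for infinitely many $n\geq 1$, then the group generated by $a$ has compact closure (Weil's lemma; see \cite[(9.1)]{HR}).
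\end{enumerate}

The dual cone $C^*$ spans $V^*$, and $y\in C^\circ$ if and only if $\ell(y)>0$ for all $\ell\in C^*\setminus\{0\}$. The diameter of the order interval $[x,y]=\{z:x\le z\le y\}$ is at most a constant times $\|y-x\|$.

Let $E$ be the set of non-zero vectors on extreme rays of $C$. It generates $C$ as a convex cone, and so it spans $V$. A vector $v\in C\setminus\{0\}$ lies in $E$ if and only if $[0,v]$ is totally ordered. Indeed, suppose that $[0,v]$ is totally ordered and let $w\in[0,v]$. The closed non-empty sets $\{t:tv\le w\}$ and $\{t:tv\ge w\}$ cover $[0,1]$, so they meet, and $w\in\R v$. The converse is clear. An \emph{extreme segment} is a line segment parallel to a vector in $E$.

An extreme ray, or a vector on it, is \emph{engaged} if it lies in the span of the other extreme rays. Thus, if $e\in E$ is engaged, then $V$ has a basis in $E$ none of whose members is parallel to $e$. A linear relation among distinct extreme rays involves only engaged ones. Let $\varepsilon_1,\dots,\varepsilon_k$ generate the extreme rays that are not engaged, and let $V'$ be the span of the engaged ones. Then
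\[
V=\R^k\oplus V',\qquad C=\R_+^k\oplus C',
\]
where $C'=C\cap V'$ has non-empty interior in $V'$ and all extreme rays of $C'$ are engaged. The cone $C$ has no ray summand exactly when $k=0$.

We write $x=(s(x),x')$, with $s=(s_1,\dots,s_k)$. A \emph{box} is a set $I\times B'$, where $I\subseteq\R^k$ is a product of open intervals and $B'\subseteq V'$ is a domain.

\begin{lemma}\label{rankone}
Let $e\in E$ be engaged. If $A\in\Aut(C)$ and $(A-I)V\subseteq\R e$, then $A=I$. If $L\in\g$ and $LV\subseteq\R e$, then $L=0$.
\end{lemma}

\begin{proof}
Let $e'\in E$ be not parallel to $e$, and write $Ae'=e'+ce$. Since $Ae'$ is extreme, $c\le0$. Since $e'=Ae'-ce$ is extreme, $c\ge0$. So $A$ fixes all such $e'$, and they span $V$. For the second claim, apply the first to $\exp(\tau L)$, $\tau\in\R$.
\end{proof}

Let $U\subseteq V$ be open and let $f\colon U\to V$ be a continuous order embedding. Then $f$ is injective. By invariance of domain, $f(U)$ is open and $f^{-1}$ is also a continuous order embedding.

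\begin{lemma}\label{lines}
The map $f$ sends each extreme segment in $U$ onto an extreme segment.
\end{lemma}

\begin{proof}
If $y,z$ are close to a given point of $U$, then $[y,z]\subseteq U$ and $[f(y),f(z)]\subseteq f(U)$. Hence $f([y,z])=[f(y),f(z)]$. If $z-y\in E$, both intervals are totally ordered, so both are extreme segments. A general extreme segment is covered by short overlapping ones.
\end{proof}

For $x\in U$ and $e\in E$, let $\theta(x,e)\in E$ be the unit vector in the direction of $f(x+te)-f(x)$, for small $t>0$. It does not depend on $t$, so it is continuous in $x$. If $e$ and $e'$ are not parallel, then neither are $\theta(x,e)$ and $\theta(x,e')$, because $f$ is injective.

\begin{lemma}\label{split}
Each point of $U$ has a box neighbourhood on which
\[
f(s,x')=(a(s),F(x')).
\]
Here $F$ is a continuous order embedding for $C'$, and there is a permutation $\sigma$ of $\{1,\dots,k\}$ such that $a_{\sigma(i)}$ is a strictly increasing function of $s_i$ alone. The permutation is constant on each component of $U$.
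\end{lemma}

\begin{proof}
Let $e$ be engaged, and suppose that $\theta(x,e)$ is parallel to some $\varepsilon_i$. Choose a basis $e_1,\dots,e_d\in E$ with no member parallel to $e$. For $y$ near $x$, no $\theta(y,e_j)$ is parallel to $\varepsilon_i$, so $s_i(\theta(y,e_j))=0$ for all $j$. Then $s_i\circ f$ is constant near $x$, which is impossible because $f$ is open.

So $f$ takes engaged directions to engaged directions, and the same holds for $f^{-1}$. Hence $\theta(x,\varepsilon_i)$ is parallel to $\varepsilon_{\sigma(i)}$ for a permutation $\sigma$, which is locally constant by continuity. Moving $x$ in an engaged direction changes only the $V'$-component of $f(x)$. Moving $x$ in the direction $\varepsilon_i$ changes only $s_{\sigma(i)}(f(x))$, and increases it strictly. This gives the product form, and $F$ is an order embedding because $f$ is.
\end{proof}

\section{Proof of Theorem \ref{B}}

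Two rational maps that agree on a non-empty open set are equal, and $U$ is connected. So it suffices to prove the theorem near each point, and we may assume that $f$ is an order embedding on $U$. All extreme rays are engaged in this section.

\step{Step 1: $f$ is differentiable everywhere.}
Let $\Delta$ be the set of points at which $f$ is Fr\'echet differentiable. Apply (R1) to $\ell\circ f$, for $\ell\in C^*$, in coordinates given by a basis in $E$. This shows that $\Delta$ has full measure in $U$.

We claim that an extreme segment in $U$ which contains two distinct points $p,q\in\Delta$ lies in $\Delta$. Let $e\in E$ be its direction and let $x$ be one of its points. Let $\pi\colon V\to V/\R\theta(x,e)$ be the quotient map. By Lemma~\ref{lines}, for small $h\in V$,
\[
f(x+h)=(1-\lambda(h))f(p+h)+\lambda(h)f(q+h).
\]
The real function $\lambda$ is continuous, because $f(p+h)\ne f(q+h)$. Since $\pi f(x)=\pi f(p)=\pi f(q)$, it follows that $\pi f$ is differentiable at $x$, with
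\begin{equation}\label{jacobi}
D(\pi f)(x)=(1-\lambda(0))\,\pi Df(p)+\lambda(0)\,\pi Df(q).
\end{equation}

To recover the remaining component, choose a basis $e_1,\dots,e_d\in E$ with no member parallel to $e$. Choose $\psi_j\in V^*$ with $\psi_j(\theta(x,e))=0$ and $\psi_j(\theta(x,e_j))=1$. Each $\psi_j$ factors through $\pi$, so $\psi_jf$ is differentiable at $x$. Put $c_j=D(\psi_jf)(x)e_j$. For small $h=\sum h_je_j$, let $y_j=x+\sum_{l\le j}h_le_l$. The vector $f(y_j)-f(y_{j-1})$ is a multiple of $\theta(y_{j-1},e_j)$, so
\begin{align*}
f(y_j)-f(y_{j-1})
&=\frac{\psi_jf(y_j)-\psi_jf(y_{j-1})}{\psi_j(\theta(y_{j-1},e_j))}\,\theta(y_{j-1},e_j)\\
&=c_jh_j\,\theta(x,e_j)+o(\|h\|).
\end{align*}
Summing over $j$ gives $x\in\Delta$, which proves the claim.

Now suppose that a subset of full measure of an open cube contains every axis-parallel chord that it meets twice. Then it is the whole cube. This is clear in dimension one. In general, by Fubini's theorem and induction, the set contains almost every slice on which the last coordinate is constant. It therefore contains two such slices, and hence everything. Applying this to cubes with edges in $E$ gives $\Delta=U$.

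The same argument applies to $f^{-1}$. Derivatives of monotone maps send $C$ into $C$, so the chain rule gives $Df(x)\in\Aut(C)$ for all $x\in U$.

\step{Step 2: $f$ is fractional linear on extreme segments.}
Consider an open segment in $U$ through $x$ with direction $e\in E$. We show that there is a $b\in\R$ such that, on this segment,
\begin{equation}\label{mobius}
f(x+te)=f(x)+\frac{t}{1-bt}\,Df(x)e .
\end{equation}
Replacing $f$ by $y\mapsto Df(x)^{-1}(f(x+y)-f(x))$, we may assume that $x=f(x)=0$ and $Df(0)=I$. Then $f(te)=\rho(t)e$, where $\rho$ is strictly increasing, $\rho(0)=0$ and $\rho'(0)=1$.

The map $Df(te)$ preserves $\R e$, so it induces a map $A(t)$ on $V/\R e$. Apply \eqref{jacobi} at the point $te$, with $p=0$ and a fixed $q=t_0e\neq0$. Then $\lambda(0)=\rho(t)/\rho(t_0)$. Apply it also to $f^{-1}$ at the corresponding image points; there $\lambda(0)=t/t_0$. We obtain linear maps $B$ and $\tilde B$, independent of $t$, with
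\[
A(t)=I+\rho(t)B,\qquad A(t)^{-1}=I+t\tilde B .
\]
Thus $\rho(t)B+t\tilde B+t\rho(t)B\tilde B=0$. Dividing by $t$ and letting $t\to0$ gives $\tilde B=-B$. Therefore
\[
\Big(\frac1t-\frac1{\rho(t)}\Big)B=B^2\qquad(t\ne0).
\]
If $B\ne0$, then $1/t-1/\rho(t)$ is a constant $b$, which is \eqref{mobius}. If $B=0$, then $Df(te)=I$ by Lemma~\ref{rankone}, so $\rho(t)=t$ and \eqref{mobius} holds with $b=0$.

\step{Step 3: $f$ is rational.}
Fix a functional $\ell$ that is strictly positive on $C\setminus\{0\}$. Suppose that $e\in E$ and that the segment from $x-e$ to $x+e$ lies in $U$. Put
\[
\alpha=\ell(f(x+e)-f(x))>0,\qquad\beta=\ell(f(x)-f(x-e))>0.
\]
Then $b=(\alpha-\beta)/(\alpha+\beta)$ in \eqref{mobius}, and for $|t|\le1$,
\begin{equation}\label{three}
f(x+te)=f(x)+\frac{2\beta t}{(1-t)\alpha+(1+t)\beta}\,\big(f(x+e)-f(x)\big).
\end{equation}

Given $x_0\in U$, choose a basis $e_1,\dots,e_d\in E$ of vectors so short that $x_0+\sum t_je_j\in U$ whenever all $|t_j|\le1$. Fix any $t_{j+1},\dots,t_d\in[-1,1]$. Then $f(x_0+\sum t_le_l)$, as a function of $t_1,\dots,t_j$, is a quotient of polynomials whose denominator has no zero in $[-1,1]^j$. This is trivial for $j=0$, and \eqref{three} with $e=e_j$ gives the step from $j-1$ to $j$.

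So $f$ is rational and regular on $U$. The same holds for $f^{-1}$ on $f(U)$. In particular, $f$ is birational and smooth.

\step{Step 4: $f$ carries the Euler field to a quadratic field.}
Real translations preserve $\Pi$, so we may assume that $0\in U$ and $f(0)=0$. For $y$ in a small ball about $0$ and small $\tau\in\R$, put
\[
\Phi_\tau(y)=f\big((1+\tau)f^{-1}(y)\big),\qquad Z(y)=\partial_\tau\Phi_\tau(y)\big|_{\tau=0}.
\]
Then, near $0$,
\begin{equation}\label{euler}
Z(f(x))=Df(x)x .
\end{equation}
Each $\Phi_\tau$ is a smooth order embedding, and $\Phi_0=\id$. By Step~1, $D\Phi_\tau(y)\in\Aut(C)$. By Lemma~\ref{lines}, $D\Phi_\tau(y)e\wedge D^2\Phi_\tau(y)(e,e)=0$ for $e\in E$. Differentiating at $\tau=0$ gives
\[
DZ(y)\in\g,\qquad D^2Z(y)(e,e)\in\R e\quad(e\in E).
\]
Consequently, at any point $y$, the symmetric trilinear map $S=D^3Z(y)$ satisfies $S(v,w,\cdot)\in\g$ and $S(e,e,w)\in\R e$ for all $v,w\in V$ and $e\in E$. By Lemma~\ref{rankone}, $S(e,e,\cdot)=0$.

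Fix $w$ and put $L_v=S(w,v,\cdot)\in\g$. Then $L_vv'=L_{v'}v$, and $L_ee=0$ for all $e\in E$. In the last identity, replace $e$ by $\exp(\tau L_v)e\in E$ and differentiate at $\tau=0$. This gives
\[
0=L_eL_ve=L_e^2v\qquad(v\in V).
\]
Hence $I+\tau L_e=\exp(\tau L_e)$ preserves $C$ for all real $\tau$. Since $C$ contains no line, $L_e$ vanishes on $C$, so $L_e=0$. As $E$ spans $V$, we conclude that $S=0$.

Thus $Z$ is a real polynomial of degree at most two. The affine map $DZ$ takes values in $\g$ on a ball, and hence on all of $V$. Moreover,
\begin{equation}\label{imag}
\Im Z(x+iy)=DZ(x)y\qquad(x,y\in V).
\end{equation}

\step{Step 5: $f$ is an automorphism of the tube.}
Write $f=p/q$ with $q(0)\ne0$. The identity \eqref{euler} holds at all complex points where $q\neq0$.

Let $z\in\Pi$, and suppose first that $q(rz)\ne0$ for $0\le r\le1$. Put $y(r)=\Im f(rz)$. For small $r>0$ we have $y(r)=rDf(0)\Im z+O(r^2)\in C^\circ$. By \eqref{euler} and \eqref{imag},
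\[
y'(r)=r^{-1}DZ(\Re f(rz))\,y(r)\qquad(0<r\le1).
\]
This is a linear differential equation with coefficients in $\g$, so its evolution operators lie in $\Aut(C)$. Hence $\Im f(z)=y(1)\in C^\circ$.

For any $z\in\Pi$, the polynomial $\zeta\mapsto q(\zeta z)$ has finitely many zeros. So the preceding paragraph applies to $\exp(i\eta)z$ for all small real $\eta\ne0$. By continuity, $\Im f(z)\in C$ whenever $z\in\Pi$ and $q(z)\ne0$.

Let $\ell\in C^*\setminus\{0\}$. The function $1/(\ell\circ f+i)$ is bounded on $\Pi\setminus\{q=0\}$, so it extends holomorphically to $\Pi$ by Riemann's extension theorem. The extension is non-constant and has non-positive imaginary part. By the open mapping theorem it has no zero. Hence $\ell\circ f$ extends holomorphically to $\Pi$, and its imaginary part is strictly positive, again by the open mapping theorem.

So $f$ defines a holomorphic map $\Pi\to\Pi$, and so does $f^{-1}$. These maps are mutually inverse at the points of $\Pi$ near $0$, and therefore on all of $\Pi$. \qed

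\section{Proof of Theorem \ref{A}}

\begin{lemma}\label{powers}
If a continuous self-map $f$ of an open set is doubly nonwandering, then so is $f^m$ for every $m\geq 1$. In particular, \eqref{dnw} holds for infinitely many $n$.
\end{lemma}

\begin{proof}
Put $Q_0=U\times W$. Inductively, choose $n_j\ge1$ such that the open set
\[
Q_j=Q_{j-1}\cap(f\times f)^{-n_j}Q_{j-1}
\]
is non-empty. A point of $Q_m$ visits $Q_0$ at the $m+1$ times $0,\ n_m,\ n_m+n_{m-1},\ \dots,\ n_m+\dots+n_1$. Two of these are congruent modulo $m$, and their difference satisfies \eqref{dnw}.
\end{proof}

\subsection*{The easy implications}

Assume (d). Every point is uniformly recurrent under $f^N\in T$, and hence under $f$. This gives (b). For (c), average a probability measure of full support over $T$ to get an $f^N$-invariant measure $\mu$, and take $\frac1N\sum_{j=0}^{N-1}f^j_*\mu$.

If (c) holds with measure $\mu$, then Poincar\'e recurrence for $f\times f$ and $\mu\times\mu$ gives (a).

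Assume (b), and take uniformly recurrent points $x\in U$ and $y\in W$. There is an $M$ such that for each $n\geq0$ we have $f^{n+l}(y)\in W$ for some $l\in\{0,\dots,M\}$. Among the infinitely many $n$ with $f^n(x)\in U$, two share the same $l$. Their difference satisfies \eqref{dnw}, so (a) holds.

\subsection*{Proof that (a) implies (d)}

\step{Step 1: $f$ is an order embedding.}
Fix $u\in C^\circ$, and suppose that $f(x)\le f(y)$. For small $\delta>0$, apply \eqref{dnw} to the interiors $U$ of $[x-\delta u,x]$ and $W$ of $[y,y+\delta u]$. We get $n\geq1$, $x_1\in U$ and $y_1\in W$ with
\[
x-\delta u\le f^n(x_1)\le f^n(x)\le f^n(y)\le f^n(y_1)\le y+\delta u .
\]
Letting $\delta\to0$ gives $x\le y$.

\step{Step 2: $f$ is continuous.}
Let $x\in\Omega$. The limit $b=\lim_{t\downarrow0}f(x+tu)$ exists, as one sees by applying functionals in $C^*$. It satisfies $f(x)\le b\le f(x+tu)$ for small $t>0$.

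Suppose that $b\ne f(x)$. The open set
\[
\{v\in\Omega: v\ll b,\ v\not\le f(x)\}
\]
contains $f(x)+\eta(b-f(x))-\eta'u$, for small $\eta>0$ and then sufficiently small $\eta'>0$. By \eqref{dnw}, $f(\Omega)$ is dense in $\Omega$, so this set contains a point $f(z)$. By Step~1, $z\le x+tu$ for all small $t>0$. Hence $z\le x$ and $f(z)\le f(x)$, a contradiction.

So $f(x+tu)\to f(x)$ as $t\downarrow0$, and symmetrically $f(x-tu)\to f(x)$. The neighbourhood $[x-tu,x+tu]$ of $x$ is mapped into $[f(x-tu),f(x+tu)]$, so $f$ is continuous at $x$.

\step{Step 3: the $V'$-component of $f$ generates a compact group.}
Let $\Omega'$ be the projection of $\Omega$ to $V'$, and let $\Pi'=V'+i(C')^\circ$. By Lemma~\ref{split}, Theorem~\ref{B} and the connectedness of $\Omega$, there is a single birational map $F$ of $V'$, regular on $\Omega'$, such that
\[
f(x)'=F(x')\quad(x\in\Omega),\qquad F(\Omega')\subseteq\Omega',\qquad F\in\Aut(\Pi').
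\]
For $k=0$ this proves the last sentence of Theorem~\ref{A}. If $V'=0$, then $\Aut(\Pi')$ is the trivial group, and the assertions of this step and the next are trivial.

We show that $F$ generates a relatively compact subgroup of $\Aut(\Pi')$. We first prove a one-variable estimate. Let $P$ be a real rational function that maps the upper half-plane into itself and has no pole in $[-1,2]$. Then
\begin{equation}\label{pick}
\Im P(i)\ge\tfrac25\,(P(1)-P(0)),\qquad |P(i)-P(0)|\le2\,(P(1)-P(0)).
\end{equation}
Indeed, such a function has the form
\[
P(\zeta)=\alpha+\beta\zeta+\sum_j\frac{m_j}{t_j-\zeta},
\]
with $\alpha\in\R$, $\beta\ge0$, $m_j>0$ and $t_j\in\R\setminus[-1,2]$. It suffices to check \eqref{pick} for each term. It is clear for $\alpha+\beta\zeta$. For $P(\zeta)=1/(t-\zeta)$ we have $P(1)-P(0)=1/(t(t-1))>0$, and
\[
\frac{\Im P(i)}{P(1)-P(0)}=\frac{t(t-1)}{t^2+1}\ge\frac25,\qquad
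\frac{|P(i)-P(0)|}{P(1)-P(0)}=\frac{|t-1|}{\sqrt{t^2+1}}\le2 .
\]

Choose small open balls $U,W\subseteq\Omega'$ such that $\overline W-\overline U\subseteq(C')^\circ$, and such that $y+\zeta(z-y)\in\Omega'$ for all $y\in U$, $z\in W$ and $\zeta\in[-1,2]$. Apply Lemma~\ref{powers} to their preimages in $\Omega$. For infinitely many $n$ we obtain $y_n\in U$ and $z_n\in W$ with $F^ny_n\in U$ and $F^nz_n\in W$.

For $\ell\in(C')^*\setminus\{0\}$, the estimate \eqref{pick} applies to
\[
P(\zeta)=\ell\big(F^n(y_n+\zeta(z_n-y_n))\big),
\]
because $F^n$ preserves $\Pi'$ and is regular on $\Omega'$. Put $w_n=y_n+i(z_n-y_n)$. Since $\ell$ is arbitrary, \eqref{pick} shows that the points $F^nw_n$ are bounded and that
\[
\Im F^nw_n\in\tfrac25(\overline W-\overline U)+C'.
\]
So $w_n$ and $F^nw_n$ stay in a compact subset of $\Pi'$. By (R2), these $F^n$ lie in a compact subset of $\Aut(\Pi')$. By (R4) and (R2), the closure of the group generated by $F$ is a compact abelian Lie group.

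Let $T$ be its identity component, which is a torus. Let $\sigma$ be the permutation that Lemma~\ref{split} associates with $f$. Choose $m\ge1$ with $\sigma^m=\id$ and $F^m\in T$, and put
\[
g=f^m,\qquad G=F^m .
\]
For every $n\ge1$, the closure of $\{G^{nj}:j\ge0\}$ is a closed subgroup of finite index in $T$. It is therefore equal to $T$.

\step{Step 4: $T$ acts real-analytically on $\Omega'$.}
By (R3), the Lie algebra $\mathfrak t$ of $T$ consists of real polynomial vector fields of degree at most two. Fix $x'\in\Omega'$. For $X\in\mathfrak t$ near $0$, the time-one map of $X$ is defined on a fixed complex neighbourhood of $x'$. It is holomorphic there, it is real-analytic jointly in $X$ and the point, and it sends real points near $x'$ into $\Omega'$. On points of $\Pi'$ it agrees with $\exp X$.

Every element of $T$ has a neighbourhood consisting of elements $G^j\exp X$, with $j\ge0$ fixed and $X$ this small. Moreover, $G^j$ is regular on $\Omega'$ and maps $\Omega'$ into itself. So every $t\in T$ extends holomorphically to a neighbourhood of $x'$, with $tx'\in\Omega'$, and $(t,x')\mapsto tx'$ is real-analytic.

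The value $tx'$ is the limit of $tz$ as $z\to x'$ in $\Pi'$. So it is well defined, and we obtain an action of $T$ on $\Omega'$. The action is faithful by the identity theorem. We let $T$ act on $\R^k\times\Omega'$ by $t(s,x')=(s,tx')$.

\step{Step 5: near each point, an iterate of $g$ agrees with the same iterate of $G$.}
Since $\sigma^m=\id$, Lemma~\ref{split} shows that $s_i\circ g^j$ is locally a strictly increasing function of $s_i$. The slices $\{s_i=\text{const}\}$ of a box are connected, so:
\begin{equation}\label{box}
\text{on every box in $\Omega$, each $s_i\circ g^j$ is a strictly increasing function of $s_i$ alone.}
\end{equation}
For $n\ge1$, let $O_n$ be the open set of those $x\in\Omega$ for which $x$ and $g^nx$ lie in a common box in $\Omega$. We claim that
\begin{equation}\label{local}
g^{nj}x=G^{nj}x\qquad(x\in O_n,\ j\ge0).
\end{equation}

Let $x$ and $g^nx$ lie in the box $B\subseteq\Omega$, and suppose that $s_i(x)<c<s_i(g^nx)$. Choose a neighbourhood $U$ of $x$ with $U\subseteq B\cap\{s_i<c\}$ and $g^nU\subseteq B\cap\{s_i>c\}$. For $y\in U$, apply \eqref{box} to the pair $y,g^ny$. It shows that $s_i(g^{nj}y)$ increases with $j$. So $g^{nj}U\cap U=\emptyset$ for all $j\ge1$, contrary to Lemma~\ref{powers}.

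The inequality $s_i(x)>s_i(g^nx)$ is excluded in the same way. Hence $s(g^nx)=s(x)$. Applying \eqref{box} to the pair $x,g^nx$ now gives $s(g^{n(j+1)}x)=s(g^{nj}x)$ for all $j$, which proves \eqref{local}.

Next we show that the sets $O_n$ cover $\Omega$. Let $x$ lie in a box $I\times B'\subseteq\Omega$. Using a $T$-invariant metric on $\Omega'$, choose an open neighbourhood $B''\subseteq B'$ of $x'$ so small that $tB''\cap B''\ne\emptyset$ implies $tx'\in B'$, for $t\in T$. Put
\begin{align*}
U&=\{y\in I\times B'':s_i(y)<s_i(x)\text{ for all }i\},\\
W&=\{z\in I\times B'':s_i(z)>s_i(x)\text{ for all }i\}.
\end{align*}
By Lemma~\ref{powers} there are $n\ge1$, $y\in U$ and $z\in W$ with $g^ny\in U$ and $g^nz\in W$. Then $G^nx'\in B'$. By \eqref{box} we have $s_i(g^ny)<s_i(g^nx)<s_i(g^nz)$ for all $i$, so $s(g^nx)\in I$. Hence $x\in O_n$.

\step{Step 6: one iterate works everywhere.}
First, $\Omega$ is $T$-invariant. Let $x\in O_n$ and $t\in T$. Write $t=G^{nj}t_1$, with $j\geq0$ and $t_1$ so close to the identity that $t_1x\in O_n$. By \eqref{local}, $tx=g^{nj}(t_1x)\in\Omega$.

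Second, $g$ commutes with $T$. By \eqref{box}, the function $t\mapsto s(g(tx))$ is locally constant on $T$, and hence constant. The $V'$-components of $g(tx)$ and $tg(x)$ agree because $T$ is abelian.

Put $h=G^{-1}g\colon\Omega\to\Omega$, so that $h^j=G^{-j}g^j$. The map $h$ preserves the $V'$-component, and $s\circ h^j=s\circ g^j$. By Step~5, every point of $\Omega$ is periodic for $h$. Choose $n\geq1$ such that the closed set $\{x:h^nx=x\}$ is non-empty.

This set is also open. If $h^nx=x$ and $y$ is near $x$, then $y$ and $h^ny$ lie in a common box in $\Omega$. If $s_i(h^ny)\ne s_i(y)$ for some $i$, then \eqref{box} shows that $j\mapsto s_i(h^{nj}y)$ is strictly monotone. This is impossible for a periodic point, so $h^ny=y$.

Since $\Omega$ is connected, $h^n=\id$. With $N=mn$ we get $f^N=G^n$, which generates a dense subgroup of $T$. As $f$ is continuous and $f^N$ is a homeomorphism, $f$ is a homeomorphism.

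Every $t\in T$ is a pointwise limit of non-negative powers of $f^N$, so it is monotone on $\Omega$. The same holds for $t^{-1}$, so $t$ is an order automorphism. Its $V'$-component is birational by Theorem~\ref{B}, and its $\R^k$-component is the identity. Together with Step~4, this proves (d). \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
Every positive power of $f^N$ generates a dense subgroup of $T$. Hence $\Per(f)$ is the fixed point set of $T$. If $T$ is trivial, then $f$ is periodic.

Otherwise, the action of the compact group $T$ is linear in suitable coordinates near each fixed point. This linear action is non-trivial, because the action on $\Omega$ is faithful and analytic. The fixed subspace of a non-trivial real representation of a torus has codimension at least two. The last assertion follows because dense periodic points give (b).
\end{proof}

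\begin{proof}[Proof of Corollary \ref{c2}]
An element of infinite order in a circle subgroup of $\Aut(C)$ is a non-periodic monotone map of $V$ that satisfies (b).

Conversely, suppose that the identity component $H$ of $\Aut(C)$ contains no circle. A maximal compact subgroup of $H$ is connected, so it is trivial, and hence $H$ is contractible. Moreover, $\g$ is solvable. Otherwise it would contain $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$, and in a linear group each of these yields a circle subgroup. By Lie's theorem there are $H$-invariant subspaces
\[
V=V_0\supset V_1\supset\dots\supset V_l=0,\qquad\dim V_j/V_{j+1}\le2.
\]

Suppose that a torus $T$ as in (d) is non-trivial. Then one of its generators $X\neq0$ has a flow $\phi_t$ on $\Omega$ with $\phi_1=\id$. We have $D\phi_t(x)\in H$, so $DX(x)\in\g$ for $x\in\Omega$. Since $X$ is a polynomial, this holds for all $x\in V$.

Let $j$ be maximal with $X(V)\subseteq V_j$, and choose $x\in\Omega$ with $X(x)\notin V_{j+1}$. Since $DX$ preserves $V_{j+1}$, the field $X$ induces a polynomial vector field on the affine space $(x+V_j)/V_{j+1}$. The orbit of $x$ projects to a non-constant periodic orbit of this field. So this space is a plane, and the projected orbit is a simple closed curve, traversed one or more times for $0\le t\le1$.

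By Hopf's theorem on turning tangents, the velocity of this curve has non-zero winding number about $0$. But the velocity is $D\phi_t(x)X(x)$ modulo $V_{j+1}$, and the loop $t\mapsto D\phi_t(x)$ is contractible in $H$. So the winding number is zero, a contradiction. Thus $T$ is trivial.

Finally, if $C$ has at most countably many extreme rays, then the connected group $H$ fixes each of them. So $H$ consists of positive diagonal matrices with respect to a basis in $E$, and it contains no circle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Let $\Omega$ be the interior of $S$ in $V$. By continuity, $f(S)\subseteq S$. Condition \eqref{dnw} holds for all non-empty open $U,W\subseteq\Omega$, by Poincar\'e recurrence or by density of periodic points.

Step~1 in the proof of Theorem~\ref{A} shows that $f|_\Omega$ is an order embedding; that argument only needs $f$ to be monotone on $Y$. By invariance of domain, $f(\Omega)$ is an open subset of $V$ contained in $S$. So $f(\Omega)\subseteq\Omega$.

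For a component $\Omega_0$, choose $p\geq1$ with $f^p(\Omega_0)\cap\Omega_0\ne\emptyset$. Then $f^p(\Omega_0)\subseteq\Omega_0$. By Lemma~\ref{powers}, $f^p$ is doubly nonwandering on $\Omega_0$. Now apply Theorem~\ref{A} and Corollary~\ref{c1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
By Theorem~\ref{A}, each $\phi_t$ is a homeomorphism. So the semiflow extends to a continuous homomorphism from $\R$ to the homeomorphism group of $\Omega$, with the compact-open topology. Let $K$ be the closure of its image. The closure $K_1$ of the group generated by $\phi_1$ is compact by (d). Hence $K=\{\phi_t:0\le t\le1\}K_1$ is a compact, connected, metrizable abelian group.

The group $K$ has countably many characters. For each non-trivial character $\chi$, the set $\{t:\chi(\phi_t)=1\}$ is countable. For $\tau>0$ outside all these sets, $\phi_\tau$ generates a dense subgroup of $K$. Apply (d) to $\phi_\tau$. The resulting torus $T$ has finite index in the connected group $K$, so $T=K$. This proves the first assertion. If $\Aut(C)$ has no circle subgroup, then $T$ is trivial by Corollary~\ref{c2}.

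If periodic orbits are dense, a countable convex combination of invariant measures on such orbits has full support. A faithful smooth action of a torus on a connected manifold is free on a dense open set, by the principal orbit theorem. This set contains a point $x$ with $\phi_t(x)=x$ for some $t>0$, and then $\phi_t=\id$.
\end{proof}

\section{Sharpness}

\emph{Codimension two.} Let $C=\{(t,v)\in\R\times\R^{d-1}:t\ge\|v\|_2\}$, with $d\ge3$. An irrational rotation in two of the $v$-coordinates satisfies the conditions of Theorem~\ref{A}. Its periodic points form a subspace of codimension two.

\medskip\noindent
\emph{Quadratic terms occur.} Let $V$ be the space of real symmetric $2\times2$ matrices and let $C$ be the positive semidefinite cone. Put
\[
a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad x_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The Riccati equation $\dot x=a+xax$ has the equilibrium $x_0$ and the $\pi$-periodic flow
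\[
\phi_t(x)=(x\cos t+a\sin t)\,M_t(x)^{-1},\qquad M_t(x)=I\cos t-ax\sin t .
\]
Each $M_t(x_0)$ is a rotation matrix, so all $\phi_t$ are defined on one ball $B$ about $x_0$. They are monotone on $B$, because $D\phi_t(x)v=M_t(x)^{-\top}v\,M_t(x)^{-1}$. For a sufficiently small ball $B_0$ about $x_0$, the set $\Omega=\bigcup_t\phi_t(B_0)$ is an invariant domain contained in $B$. If $t/\pi$ is irrational, then $\phi_t$ satisfies (d) on $\Omega$, and none of its positive iterates is affine.

\medskip\noindent
\emph{Ray summands.} Let $C=\R^2_+$ and let $\psi$ be any increasing homeomorphism of $\R$. Then $(x,y)\mapsto(\psi(y),\psi^{-1}(x))$ is a monotone involution, and it need not be differentiable. So the hypothesis on ray summands cannot be dropped from Theorem~\ref{B} or from the last sentence of Theorem~\ref{A}.

\medskip\noindent
We do not know whether every continuous monotone self-map of a domain without wandering points is doubly nonwandering.

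\end{document}
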